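\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1.3in,left=1in,right=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\gr}{gr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Cancellation of parameters]{Cancellation of parameters and \\[2mm]
the first tight Hilbert coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m)$ be a Cohen-Macaulay local ring of characteristic $p>0$ with reduced
completion. Goel, Mukundan and Verma showed that $R$ is $F$-rational exactly when
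the tight Hilbert coefficient $e_1^*(I)$ of some parameter ideal $I$ is zero.
We give a short and self-contained proof. A single count of monomials serves for
both implications, and the Cohen-Macaulay hypothesis enters only through the
cancellation rule $(K,ab):a=(K,b)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m)$ be an analytically unramified Noetherian local ring of dimension
$d\ge 1$, and let $I$ be an $\m$-primary ideal of multiplicity $e(I)$. Write
$\ell$ for length. By a theorem of David Rees \cite{rees}, the colength of the
integral closure $\ov{I^n}$ is eventually a polynomial in $n$. Suppose now that
$R$ has characteristic $p>0$. K.~Goel, V.~Mukundan and J.~K.~Verma \cite{gmv}
observed that the same holds for the tight closure $(I^n)^*$. Thus there are
integers $e_i^*(I)$, the \emph{tight Hilbert coefficients of $I$}, such that for
large $n$,
\begin{equation}\label{poly}
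\ell\left(\frac{R}{(I^{n+1})^*}\right)
=e(I)\binom{n+d}{d}-e_1^*(I)\binom{n+d-1}{d-1}+\cdots+(-1)^de_d^*(I).
\end{equation}
By a \emph{parameter ideal} we mean an ideal generated by a full system of
parameters. The purpose of this note is to give a simpler proof of the main
theorem of their paper.

\begin{Theorem}[{\cite[Theorem 4.4]{gmv}}]\label{main}
Suppose that the local ring $(R,\m)$ is Cohen-Macaulay and analytically unramified,
of dimension $d\ge1$ and characteristic $p>0$. The following are equivalent:\\
{\rm(1)} $R$ is $F$-rational.\\
{\rm(2)} $e_1^*(I)=0$ for every parameter ideal $I$.\\
{\rm(3)} $e_1^*(I)=0$ for some parameter ideal $I$.
\end{Theorem}

In dimension zero $R$ is a field, and there is no coefficient $e_1^*$ to consider.
The proof in \cite{gmv} combines four results about a parameter ideal $I$ of $R$.
\begin{enumerate}
\item[(a)] The associated graded ring $\gr_I(R)$ is a polynomial ring over $R/I$.
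\item[(b)] The intersection theorem $I^n\cap(I^{n+1})^*=I^nI^*$ holds. This comes
from (a), applied to the Frobenius powers of $I$. An induction then gives
Watanabe's theorem that $I^*=I$ implies $(I^n)^*=I^n$.
\item[(c)] Northcott's inequality for filtrations, quoted from Huckaba and Marley
\cite[Corollary 4.9]{hm}, gives $e_1^*(I)\ge e(I)-\ell(R/I^*)$.
\item[(d)] If $I^*=I$, then $R$ is $F$-rational. This criterion is due to Fedder
and Watanabe \cite{fw}. It is usually proved with the socle of the top local
cohomology module.
\end{enumerate}
Dubey, Quy and Verma \cite{dqv}, and Huong, Long and Quy \cite{hlq}, extended the
theorem to certain rings that are not assumed to be Cohen-Macaulay. Both papers
rely on \cite{gmv}, but \cite[Lemma 3.2]{hlq} contains a direct proof of (c).
Watanabe's theorem can also be deduced from the parametric decomposition of $I^n$,
due to Heinzer, Ratliff and Shah \cite{hrs}.

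Our proof quotes none of these results. We filter $R/(I^{n+1})^*$ by adjoining
monomials in the parameters, one at a time. There are $\binom{n+d}{d}$ factors, and
each is a quotient of $R/I$. If $R$ is $F$-rational, every factor is $R/I$. In any
case, $\binom{n+d-1}{d-1}$ of the factors are quotients of $R/I^*$. This one count
takes the place of (a), (b) and (c). The cancellation rule on which it rests also
proves (d) in a few lines.

The note is arranged as follows. Section 2 contains the definitions and the
cancellation rule. In section 3 we prove (d). In section 4 we carry out the count
and deduce Theorem \ref{main}. The earlier ideas used along the way are identified
in Remarks \ref{creditone} and \ref{credittwo}.

\section{Preliminaries}

Throughout, $(R,\m)$ is a Cohen-Macaulay local ring of dimension $d\ge1$ and
characteristic $p>0$, and $q$ denotes a power of $p$. Our reference for basic
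commutative algebra is \cite{mat}.

\begin{Definition}
For an ideal $J$, let $J^{[q]}$ be the ideal generated by the $q$-th powers of its
elements. The \emph{tight closure} $J^*$ consists of those $u\in R$ for which there
is an element $c$, lying in no minimal prime of $R$, with $cu^q\in J^{[q]}$ for all
large $q$. We call $J$ \emph{tightly closed} if $J^*=J$. The ring $R$ is
\emph{$F$-rational} if, for each $h$, every ideal of height $h$ generated by $h$
elements is tightly closed.
\end{Definition}

It is immediate from the definition that $J^*$ is an ideal containing $J$, that
tight closure preserves inclusions, and that $wJ^*\subseteq(wJ)^*$ for all $w\in R$.

\begin{Remark}
We recall why \eqref{poly}, which the statement of Theorem \ref{main} presupposes,
is valid. If $R$ is analytically unramified, then $\bigoplus_{n\ge0}\ov{I^n}t^n$ is
a finite $R[It]$-module \cite{rees}. Tight closure lies in integral closure
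\cite[Theorem 5.2]{hh}, so the submodule $\bigoplus_{n\ge0}(I^n)^*t^n$ is finite as
well. Hilbert's theorem, applied to its quotient $\bigoplus_{n\ge0}(I^n)^*/(I^{n+1})^*$,
shows that $\ell(R/(I^n)^*)$ is eventually a polynomial. Finiteness also gives an
integer $k$ with $I^n\subseteq(I^n)^*\subseteq I^{n-k}$ for $n\ge k$, and this
determines the leading term.
\end{Remark}

\begin{Lemma}[Cancellation]\label{cancel}
Let $z_1,\dots,z_{d-1},a$ be a system of parameters and $K=(z_1,\dots,z_{d-1})$.
Then $(K,ab):a=(K,b)$ for every $b\in R$.
\end{Lemma}

\begin{proof}
Since $R$ is Cohen-Macaulay, $a$ is a nonzerodivisor modulo $K$. Hence
$ar\equiv abs \pmod K$ if and only if $r\equiv bs\pmod K$.
\end{proof}

A system of parameters may be reordered, so we can cancel in any position.

\section{The exchange of parameters}

In this section we pass from one tightly closed parameter ideal to all the others.
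We begin by changing a single parameter.

\begin{Lemma}\label{exchange}
Let $K=(z_1,\dots,z_{d-1})$, and let $(K,a)$ and $(K,b)$ be parameter ideals. If
$(K,a)$ is tightly closed, then so is $(K,b)$.
\end{Lemma}

\begin{proof}
Suppose that $u\in(K,b)^*\setminus(K,b)$. Some power of $a$ lies in $(K,b)$. After
multiplying $u$ by a suitable power of $a$, we may therefore assume that
$au\in(K,b)$, say $au\equiv bv\pmod K$. Choose $c$ outside the minimal primes of $R$
with $cu^q\in(K^{[q]},b^q)$ for large $q$. As
$b^qv^q\equiv a^qu^q\pmod{K^{[q]}}$, we get
\[ b^q\,cv^q\in(K^{[q]},a^qb^q). \]
Cancelling $b^q$ gives $cv^q\in(K^{[q]},a^q)$ for large $q$, so
$v\in(K,a)^*=(K,a)$. Hence $au\in(K,ab)$. Cancelling $a$ gives $u\in(K,b)$, a
contradiction.
\end{proof}

\begin{Proposition}[Fedder-Watanabe]\label{oneall}
If some parameter ideal of $R$ is tightly closed, then $R$ is $F$-rational.
\end{Proposition}

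\begin{proof}
Let $x_1,\dots,x_d$ and $y_1,\dots,y_d$ be systems of parameters, the first of which
generates a tightly closed ideal. Choose $z\in\m$ outside the minimal primes of
$(x_2,\dots,x_d)$ and of $(y_2,\dots,y_d)$, and replace both $x_1$ and $y_1$ by $z$.
The two lists are still systems of parameters. Do the same in positions $2,\dots,d$
in turn, after which the lists coincide. By Lemma \ref{exchange}, no replacement
affects whether a list generates a tightly closed ideal. Thus the original ideal
$(y_1,\dots,y_d)$ is tightly closed.

If $J=(y_1,\dots,y_h)$ has height $h<d$, extend its generators to a system of
parameters $y_1,\dots,y_d$. Then
$J^*\subseteq\bigcap_{k\ge1}(J,y_{h+1}^k,\dots,y_d^k)=J$, by the first paragraph and
Krull's intersection theorem.
\end{proof}

\begin{Remark}\label{creditone}
Inserting a common element into two sequences, and passing from $u$ to $v$ by means
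of $au\equiv bv$, are classical devices. They occur in the Northcott-Rees proof that
maximal regular sequences have equal length; see \cite[Theorem 121]{kap}.
Lemma \ref{exchange} adds the check that this passage respects tight closure.
\end{Remark}

\section{The first tight Hilbert coefficient}

Let $I=(x_1,\dots,x_d)$ be a parameter ideal. For $\alpha\in\N^d$ we call
$x^\alpha=\prod_i x_i^{\alpha_i}$ a \emph{monomial} of degree $\sum_i\alpha_i$.
The three statements below come from the same filtration. The first is classical.

\begin{Proposition}\label{count}
Let $n\ge0$, and put $N=\binom{n+d}{d}$ and $M=\binom{n+d-1}{d-1}$. Then\\
{\rm(1)} $\ell(R/I^{n+1})=N\,\ell(R/I)$.\\
{\rm(2)} If $R$ is $F$-rational, then $\ell(R/(I^{n+1})^*)=N\,\ell(R/I)$.\\
{\rm(3)} In general, $\ell(R/(I^{n+1})^*)\le N\,\ell(R/I)-M\,\ell(I^*/I)$.
\end{Proposition}

\begin{proof}
Let $L=I^{n+1}$ in case (1), and $L=(I^{n+1})^*$ in cases (2) and (3). List the
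monomials of degree at most $n$ as $w_1,\dots,w_N$, in order of non-increasing
degree. Thus $w_1,\dots,w_M$ have degree $n$, and $w_N=1$. Adjoining them to $L$
one at a time gives
\begin{equation}\label{sum}
\ell(R/L)=\sum_{j=1}^N\ell(R/C_j),
\qquad\text{where } C_j=(L,w_1,\dots,w_{j-1}):w_j.
\end{equation}
Each $x_iw_j$ either precedes $w_j$ in the list or lies in $I^{n+1}$. Hence
$I\subseteq C_j$ for all $j$.

(1) and (2): Write $w_j=x^\alpha$, and consider the parameter ideal
$Q=(x_1^{\alpha_1+1},\dots,x_d^{\alpha_d+1})$. If $\beta\ne\alpha$ and
$\sum_i\beta_i\ge\sum_i\alpha_i$, then $\beta_i>\alpha_i$ for some $i$, so
$x^\beta\in Q$. Thus $Q$ contains $w_1,\dots,w_{j-1}$ and $I^{n+1}$. In case (2) we
have $Q^*=Q$, so $Q$ contains $L$ in both cases. Therefore
\[ C_j\subseteq Q:x^\alpha=I, \]
where the equality follows from Lemma \ref{cancel} by cancelling the factors of
$x^\alpha$ one at a time. So every term of \eqref{sum} equals $\ell(R/I)$.

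(3): For $j\le M$ we have $w_jI^*\subseteq(w_jI)^*\subseteq L$, so
$I^*\subseteq C_j$. Thus the first $M$ terms of \eqref{sum} are at most
$\ell(R/I)-\ell(I^*/I)$, and the others are at most $\ell(R/I)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $I$ be a parameter ideal. Proposition \ref{count}(1) gives $e(I)=\ell(R/I)$.
With $N$ and $M$ as above, \eqref{poly} therefore shows that
\[ e_1^*(I)=\lim_{n\to\infty}\frac{N\,\ell(R/I)-\ell(R/(I^{n+1})^*)}{M}. \]
$(1\Rightarrow2)$ The numerator is zero by Proposition \ref{count}(2).\\
$(2\Rightarrow3)$ This is clear.\\
$(3\Rightarrow1)$ By Proposition \ref{count}(3), the limit is at least
$\ell(I^*/I)$. So $e_1^*(I)=0$ forces $I^*=I$, and $R$ is $F$-rational by
Proposition \ref{oneall}.
\end{proof}

\begin{Remark}\label{credittwo}
The inclusion $I^nI^*\subseteq(I^{n+1})^*$ behind Proposition \ref{count}(3) is used
for the same estimate in \cite[Lemma 3.2]{hlq}; see also the proof of
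\cite[Theorem 3.4]{gmv}. The ideals $Q$ are the components in the parametric
decompositions of \cite{hrs}, which Ma and Quy \cite{mq} applied to tight Hilbert
coefficients. We need only the evident inclusion $I^{n+1}\subseteq Q$, and not the
decomposition theorem. Isolating one monomial by a colon ideal also occurs, for
excellent rings and by way of colon capturing, in \cite[Lemma 3.1]{dqv} and in an
argument of K.~E.~Smith recorded in \cite[Theorem 2.6]{dv}. The saving here comes
from applying \eqref{sum} directly to $(I^{n+1})^*$. One then needs no intersection
theorem, no freeness of $I^n/I^nI^*$ over $R/I^*$, and no induction on $n$.
\end{Remark}

\begin{Remark}
We assumed $R$ analytically unramified only in order to define $e_1^*(I)$. Without
that assumption, Propositions \ref{oneall} and \ref{count} still show, for every
parameter ideal $I$ and every $n\ge0$, that $\ell((I^{n+1})^*/I^{n+1})$ is zero if
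$R$ is $F$-rational, and is at least $\binom{n+d-1}{d-1}$ otherwise.
\end{Remark}

\end{document}
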